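# Invariance of the perturbative SU(3) Casson invariant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Taubes [T] identified the Casson invariant of an integral homology 3-sphere $X$ with a signed count of perturbed flat $SU(2)$-connections. For $SU(3)$ the analogous count depends on the perturbation $h$, because irreducible connections can branch off from reducible ones. Boden and Herald [BH] found a correction term for small $h$. Cappell, Lee and Miller [CLM] then gave a formula in which $h$ may be large:

$$
\Lambda_{SU(3)}=\sum_{[B]}(-1)^{\sigma(B)}+\sum_{[A]}(-1)^{\mu(A)}\Big(\nu(A)-\tfrac14\mu(A)+\tfrac58\Big)-\tfrac14\,\mathrm{Floer}(X,h), \tag{1.1}
$$

$$
\mathrm{Floer}(X,h)=\sum_{p=0}^{7}(-1)^p\operatorname{rank}\,(d:FC_{p+1}\to FC_p).
$$

Here $[B]$ and $[A]$ run over the irreducible and the reducible perturbed flat orbits. The integers $\sigma,\mu,\nu$ are the total, tangential and normal spectral flows, and $FC_*$ is the mod 2 Floer complex of the reducible stratum. Their main theorem [CLM, Theorem 3.4] says that (1.1) depends only on $X$. This paper gives a simpler proof of it (Theorem 3.1).

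The proof in [CLM], which is the only one I know of, follows a generic one-parameter family of perturbations. It uses the structure theory of [BH] for the parametrized moduli space, including the orientations at its branch points. It also uses the assertion that the Floer complex changes only by handle slides, births and deaths. The symplectic versions of that assertion require substantial analysis [S], [L]. Neither ingredient is needed here.

Instead we fix a perturbation $h_*$, possibly degenerate, and a regular value $r$ of its Chern–Simons functional. For nearby perturbations we compute spectral flows at the representatives whose action lies in $(r-1,r)$. Then (1.1) splits into three integers, each of which is constant near $h_*$:

(1) Two of them are read off from the Poincaré series of the Floer homology below the level $r$ (§3).

(2) The third reduces, one gauge slice at a time, to Euler characteristics of finite-dimensional orbit spaces (§4).

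It remains to join two perturbations by a path along which no nontrivial abelian critical point appears. In [CLM] a generic path is taken to have this property. For large perturbations genericity does not ensure it, since a nondegenerate abelian critical point is stable. We construct a suitable path in §5. A reader who grants this point may omit that section.

Several ideas are borrowed. Action windows in instanton homology are due to Fintushel and Stern [FS]. Abouzaid and Kragh [AK], and later Pöder Balkeståhl [P], used filtered continuation maps in place of bifurcation analysis to study Whitehead torsion. The work closest to §4 is that of Bai and Zhang [BZ]. They classify the bifurcations for $SU(n)$ by Kuranishi reduction, and they note the relation of their weights to tom Dieck's equivariant Euler characteristic. Lemma (4.2) is a form of the homotopy invariance of Gęba's degree [G]. The reduction (2.4) and the argument for Lemma (2.5) come from Amann and Zehnder [AZ].

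## 2. Review of the gauge theory

Let $\mathcal B$ be the space of gauge orbits of $L^2_1$ connections on $X\times SU(3)$, and let $\theta$ be the trivial connection. A connection is *irreducible* if its isotropy group is $\mathbb Z/3$, and *reducible* if that group is $U(1)$. Otherwise it is *abelian*. A reducible orbit is represented by a connection with structure group $U(2)=S(U(1)\times U(2))$, uniquely up to $U(2)$ gauge transformations. A *lift* of the orbit is such a representative modulo the identity component of the $U(2)$ gauge group.

The admissible perturbations of [CLM] form the space $\mathcal F$ of functions

$$
h(A)=\sum_{i=1}^n\int_{\mathbb D}\tau_i\big(\mathrm{hol}_A\,\gamma_{i,x}\big)\,\eta(x)\,dx .
$$

Here $\mathbb D$ is the unit disc, the $\gamma_i:S^1\times\mathbb D\to X$ are solid tori which may overlap, $\gamma_{i,x}$ is the loop through $x$, the $\tau_i$ are smooth class functions, and $\eta$ is a bump function.

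As an auxiliary class we use the algebra $\mathcal P\supset\mathcal F$ of smooth functions of finitely many cylinder functions

$$
\int_{\mathbb D}\Phi(x,\mathrm{hol}_A\,q_{1,x},\dots,\mathrm{hol}_A\,q_{k,x})\,dx .
$$

The $q_j$ are immersed solid tori that agree near a base disc, and $\Phi$ is smooth, conjugation invariant and zero for $x$ near $\partial\mathbb D$. The algebra $\mathcal P$ separates the points of $\mathcal B$. Each $h\in\mathcal P$ is smooth and bounded, and $\nabla h$ is bounded in $L^\infty$ and Lipschitz in $L^2$. These estimates follow from those for holonomy [KM, §3.2] by the chain rule.

Using one fixed metric, put
$$\|h\|=\sup_A\big(|h(A)|+\|\nabla h(A)\|_{L^2}\big).$$
The word *near* refers to this norm. A perturbation is *$C^2$-small* if its Hessian is also uniformly small as an operator on $L^2$.

We write $L_h=-cs+h$, so our $h$ is the negative of that in [CLM]. The inner product is scaled so that $\nabla L_h=*F_A+\nabla h$. Put

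$$
\mathcal H_A=*d_A+\operatorname{Hess}h(A),\qquad K(A,h)(\xi,b)=(d_A^*b,\ d_A\xi+\mathcal H_Ab).
$$

A critical point is *nondegenerate* if $\ker K(A,h)=\ker d_A$, and $h$ is nondegenerate if all its critical points are. The gradient at $A$ is fixed by the isotropy group of $A$. Hence $\theta$ is always critical, and critical points among $U(2)$-connections or abelian connections are critical points of $L_h$.

We call $h$ *allowable* if $\theta$ is its only abelian critical orbit and $\theta$ is nondegenerate. This is the isotropy hypothesis of [CLM], together with the nondegeneracy at $\theta$ that the Floer complex requires. The perturbation $h=0$ is allowable.

Spectral flow counts eigenvalues crossing $-\epsilon$, with downward crossings positive. It thus measures the change in Morse index. Let $\sigma(A)$ be the flow from $K(\theta,0)$ to $K(A,h)$. For a $U(2)$-connection, the splitting $su(3)=u(2)\oplus\mathbb C^2$ gives $\sigma=\mu+2\nu$. A gauge transformation that raises $L_h$ by $1$ raises $\sigma,\mu,\nu$ by $12,8,2$. Critical points, their nondegeneracy and their spectral flows do not depend on the metric.

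**Remark (2.1).** The definition in [CLM] leaves the positive direction of crossing unstated, and it affects a relative sign. Suppose upward crossings are counted positively and $d$ is still taken to lower degree. Then $\mu$, $\nu$ and $\mathrm{Floer}(X,h)$ change sign, so the correction terms must be subtracted, as in [BH, Theorem 1]. The proof below covers both conventions, and any constant in place of $5/8$.

We use the following standard facts.

**(2.2) Compactness** (Uhlenbeck's theorem; see [T, §8]). If $\|h_n-h\|\to0$, every sequence of critical orbits of the $L_{h_n}$ subconverges in $\mathcal B$ to a critical orbit of $L_h$.

**(2.3) Transversality** ([BH, §3] for small $h$, [BZ, §4] in general). Any $h$ becomes nondegenerate after a suitable, arbitrarily $C^2$-small addition. The proof uses $h$ only through compactness and the Fredholm property, so it applies in $\mathcal P$. By the implicit function theorem and (2.2), sufficiently $C^2$-small additions preserve allowability. They also preserve nondegeneracy, together with the critical orbits and their spectral flows.

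**(2.4) Finite-dimensional reduction.** Let $A_0$ be a smooth connection with isotropy group $\Gamma$, and let $S=\ker d_{A_0}^*$. A small ball $U\subset S$ is a *chart*: $U/\Gamma$ is open in $\mathcal B$, and isotropy groups and critical points can be computed in $A_0+U$.

On $S$ the gradient is $Da+R(a)$, where $D$ is the compression of $*d_{A_0}$ to $S$. On bounded sets of $L^2_1$, the term $R$ is Lipschitz from $L^3$ to $L^2$, and so has precompact image. Let $W$ be spanned by the eigenvectors of $D$ with eigenvalues in $[-\lambda,\lambda]$. For large $\lambda$, the contraction principle solves the $W^\perp$ component of the equation as $a=w+y(w)$, with $y$ as small as we please. This works uniformly over any segment of perturbations.

The function $f(w)=L_h(A_0+w+y(w))$ is smooth and $\Gamma$-invariant, and its critical points are those of $L_h$. Its Hessian is the Schur complement of the invertible $W^\perp$ block of the Hessian on $S$. So these two Hessians have isomorphic kernels and the same spectral flow. By Sard's theorem and (2.2), the critical values of $L_h$ form a closed set of measure zero.

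Let $E$ be the space of coclosed real 1-forms, and let $\mathfrak t\subset su(3)$ be a Cartan subalgebra. Since $X$ is a homology sphere, $*d$ is invertible on $E$, and every abelian connection is gauge equivalent to an element of $E\otimes\mathfrak t$. On that space $L_h(a)=\frac12\langle *da,a\rangle+h(a)$.

**Lemma (2.5).** *If $h$ is allowable, the spectral flow from $K(\theta,0)$ to $K(\theta,h)$ vanishes on every summand of $su(3)$.*

*Proof.* On $E\otimes\mathfrak t$ the term $R=\nabla h$ is globally bounded and Lipschitz in $L^2$, so the reduction (2.4) is global. It gives $f=q+k$, where $q$ is the unperturbed nondegenerate quadratic form on $W$ and $\nabla k$ is bounded. A product of large discs in the negative and positive spaces of $q$ is an isolating block for $f$. By Morse theory the unique critical point $0$ therefore has the same index as $q$. Thus the flow on $E\otimes\mathfrak t$ is zero.

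By Schur's lemma, the Hessian at $\theta$ on $E\otimes su(3)$ has the form $P\otimes 1$. So $P$ has zero flow, and the lemma follows. ∎

In particular, spectral flows may equally be measured from $K(\theta,h)$, as they are in [CLM].

**(2.6) Floer's theory** ([F], [D, Chapter 5], [KM, §3]). Call a pair $(g,h)$, with $g$ a metric, *regular* if $h$ is allowable and nondegenerate and the irreducible $U(2)$ gradient lines of index at most $2$ are cut out transversely. These are the pairs for which (1.1) is defined. We use three facts.

(a) For given $g$, an allowable $h$ becomes regular after an arbitrarily $C^2$-small addition.

(b) For a regular pair, the lifts of the reducible critical orbits generate a complex $C_*$ over $\mathbb Z/2$, graded by $\mu\in\mathbb Z$. Its differential counts downward gradient lines, and its quotient by the deck group is $FC_*$.

(c) A generic path $(g_t,h_t)$ between regular pairs gives a chain map, which counts solutions of $\dot A=-\nabla L_{h_t}(A)$. A generic homotopy of paths gives a chain homotopy, which counts solutions of the same kind. Concatenation of paths with a long neck gives composition of maps, and the constant path gives the identity.

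The references treat simple groups. As the definition (1.1) already does, we use their analysis for $U(2)$, where it is unchanged because the centre acts trivially and $H^1(X)=H^2(X)=0$.

The size of $h$ could matter only through broken trajectories that visit $\theta$, so we check these. An abelian trajectory from $\theta$ to $\theta$ has instanton number zero, and hence index $-3$ by Lemma (2.5). An irreducible one has index at least $-1$ by transversality. Each break at $\theta$ adds $3$. Thus a visit to $\theta$ adds at least $3$ to the index and is excluded from the moduli spaces used, just as for small perturbations. The intermediate $h_t$ in (c) need not be allowable.

## 3. Floer correction term via the action filtration

**Theorem 3.1** (Cappell–Lee–Miller). *The number (1.1) is the same for all regular pairs $(g,h)$ with $h\in\mathcal F$, with no restriction on the size of $h$. Hence it is a topological invariant of the oriented integral homology sphere $X$.*

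Fix an allowable $h_*\in\mathcal P$, possibly degenerate. Choose a regular value $r$ of $L_{h_*}$ with $r-1<L_{h_*}(\theta)<r$. By (2.2) there is $\kappa>0$ such that, for all $h$ near $h_*$, no critical value of $L_h$ is within $\kappa$ of $r+\mathbb Z$.

For such $h$, each reducible critical orbit has a unique lift $A$ with $r-1<L_h(A)<r$. Using these lifts, set

$$
\begin{aligned}
I_0&=\sum_A(-1)^{\mu(A)},\\
I_1&=\sum_A(-1)^{\mu(A)}\mu(A)+\mathrm{Floer}(X,h),\\
I_2&=\sum_{[B]}(-1)^{\sigma(B)}+\sum_A(-1)^{\mu(A)}\nu(A).
\end{aligned}
$$

Then

$$
\Lambda_{SU(3)}=I_2-\tfrac14I_1+\tfrac58I_0. \tag{3.2}
$$

**Proposition (3.3).** *The integers $I_0$ and $I_1$ are the same for all regular pairs $(g,h)$ with $h$ near $h_*$.*

*Proof.* Let $C^{<r}\subset C_*$ be the subcomplex generated by the lifts with $L_h<r$. Along a solution of the continuation equation, whatever the metrics $g_t$ are,

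$$
\frac d{dt}L_{h_t}(A(t))\le\sup|\partial_th_t| .
$$

Between two perturbations $h,h'$, use paths and homotopies inside the segment that joins them. Perturb these for transversality so slightly that the integral of the right side changes by less than $\kappa/2$. Then the two continuation maps, and the homotopies from their composites to the identity, raise the action by at most $2\|h-h'\|+\kappa/2$. This is less than $\kappa$ for $h,h'$ near $h_*$, so all these maps preserve $C^{<r}$. Hence the Poincaré series $H(z)$ of $H_*(C^{<r})$ is independent of $(g,h)$.

Let $P(z)=\sum_Az^{\mu(A)}$, summed over the chosen lifts. The generators of $C^{<r}$ are these lifts and their translates of degrees $\mu-8,\mu-16,\dots$. If $\beta_n$ is the rank of $d:C^{<r}_{n+1}\to C^{<r}_n$, then $\dim C_n^{<r}=\dim H_n+\beta_n+\beta_{n-1}$. So in $\mathbb Z((z^{-1}))$,

$$
\frac{P(z)}{1-z^{-8}}=H(z)+(1+z)\sum_n\beta_nz^n .
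$$

For $n\gg0$ we have $\beta_n=0$. For $n\ll0$ we have $C^{<r}_n=C_n$, so $\beta_n$ is the rank of $d:FC_{n+1}\to FC_n$. Therefore $Q(z)=\sum_n(\beta_n-\beta_{n+8})z^n$ is a Laurent polynomial, and telescoping gives $Q(-1)=\mathrm{Floer}(X,h)$. Multiplying the last display by $1-z^{-8}$ gives

$$
P(z)-(1+z)Q(z)=(1-z^{-8})H(z).
$$

The Laurent polynomial on the left is thus independent of $(g,h)$. At $z=-1$ its value is $I_0$, and its derivative is $P'(-1)-Q(-1)=-I_1$. ∎

*Proof of Theorem 3.1.* Proposition (4.1) below shows that $I_2$ is also constant near $h_*$. By (3.2), every allowable perturbation has a neighbourhood on which $\Lambda_{SU(3)}$ takes a single value on regular pairs.

Proposition (5.1) joins any allowable $h\in\mathcal F$ to $0$ by a path of allowable perturbations. Cover the path by finitely many such neighbourhoods, with consecutive ones meeting on the path. By (2.6)(a) each overlap contains a regular perturbation. So the value at $(g,h)$ equals the value near $0$. ∎

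## 4. Normal correction term via Euler characteristics

**Proposition (4.1).** *The integer $I_2$ is the same for all nondegenerate allowable $h$ near $h_*$.*

We first prove two lemmas. Let $\chi_c$ denote the Euler characteristic with compact supports. For a compact Lie group $\Gamma$ and a subgroup $H$, the subscript $(H)$ selects the points whose isotropy group is conjugate in $\Gamma$ to $H$. At a critical point $w$ of a function on $W$, let $W_w^-$ be the negative space of the Hessian.

**Lemma (4.2).** *Let $V$ be a closed ball in an orthogonal representation $W$ of $\Gamma$. Let $f_u$, $0\le u\le1$, be a smooth family of invariant functions with no critical points on $\partial V$. If $f_0$ and $f_1$ have nondegenerate critical orbits in $V$, then the sum over these orbits*

$$
\sum_{[w]}\chi_c\big((W^-_w)_{(H)}/\Gamma_w\big)
$$

*is the same for $f_0$ and $f_1$.*

*Proof.* First consider a function with nondegenerate critical orbits on a closed $\Gamma$-manifold $Y$. Its unstable manifolds $\Gamma\times_{\Gamma_w}W_w^-$, ordered by critical value, are the successive differences of a filtration of $Y$ by closed sets. By additivity of $\chi_c$, the sum equals $\chi_c(Y_{(H)}/\Gamma)$.

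Invariant functions with nondegenerate critical orbits are dense [W, Lemma 4.8]. So if $f_0=f_1$ near $\partial V$, we can extend both over the double of $V$ by the same such function and subtract.

In general, subdivide $[0,1]$ finely and make the functions at the division points nondegenerate. Consecutive functions are then $C^1$-close. One can therefore be cut off to agree with the next near $\partial V$ without creating critical points. ∎

**Lemma (4.3).** *Take a sufficiently small chart at $A_0$ and a segment of perturbations $h_u$, with reductions $f_u$. There is a virtual representation $C$ of $\Gamma$ with the following property. If $w$ is a nondegenerate critical point of $f_u$, corresponding to $A=A_0+a$, then the $\Gamma_w$-equivariant spectral flow from $K(A_0,h_0)$ to $K(A,h_u)$ is*

$$
W_w^-+\operatorname{Lie}\Gamma/\operatorname{Lie}\Gamma_w+C .
$$

*The size of the chart depends only on $A_0$.*

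*Proof.* We change the gauge-fixing term. For $0\le v\le1$, put $d_v=d_{A_0+va}$ and $K_v(\xi,b)=(d_v^*b,\ d_v\xi+\mathcal H_Ab)$. Thus $K_1=K$.

The kernel of $K_0$ is the sum of $\operatorname{Lie}\Gamma$ and the kernel of the Hessian on $S$. This remains so while we scale to zero the blocks of $\mathcal H_A$ that involve $\operatorname{im}d_0$. Hence $K_0$ has the same spectral flow as the Hessian on $S$. By (2.4), that flow is $W_w^-+C$.

Now let $v$ increase from $0$ to $1$ at the critical point. Since $[a,\operatorname{Lie}\Gamma]\subset S$ is orthogonal to $\operatorname{im}d_0$, for small $a$ we have

$$
\langle d_v\xi,d_A\xi\rangle\ge\tfrac12\|d_0\xi\|^2+v\|[a,\xi]\|^2 .
$$

Suppose $v>0$ and $K_v(\xi,b)=0$. Pair the second component with $d_A\xi$. As $\mathcal H_Ad_A=0$, the inequality gives $\xi\in\operatorname{Lie}\Gamma_w$. Then $\mathcal H_Ab=0$, so $b=d_A\xi'$ by nondegeneracy. Since $d_v^*b=0$, the inequality applied to $\xi'$ gives $b=0$. Thus the kernel is constant for $v>0$.

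At $v=0$ the kernel is $\operatorname{Lie}\Gamma\oplus[a,\operatorname{Lie}\Gamma]$, and the crossing form is $2\langle[a,\xi],b\rangle$. This form is hyperbolic modulo $\operatorname{Lie}\Gamma_w$. Its negative space is therefore a copy of $\operatorname{Lie}\Gamma/\operatorname{Lie}\Gamma_w$. ∎

*Proof of Proposition (4.1).* Let $Z\subset\mathcal B$ be the compact critical set of $L_{h_*}$. Choose charts $U_0,\dots,U_m$ centred on $Z$ whose half-size balls $U_k'$ cover $Z$. Centre $U_0$ at $\theta$, and take the others free of abelian connections. Represent the reducible centres by $U(2)$-connections. Choose the centres and radii so that $L_{h_*}$ maps each chart into a compact subinterval of $(r-1,r)$. Then, for perturbations near $h_*$, the reducible critical points in a chart represent the lifts chosen in §3, after conjugation by a constant if necessary.

*Step 1: one chart.* Let $h_u$ be a segment near $h_*$ with nondegenerate allowable ends. Suppose no $L_{h_u}$ has a critical point on the boundary of some concentric ball in $U_k$. We show that the critical points in this ball contribute equally to $I_2(h_0)$ and $I_2(h_1)$.

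Apply (2.4), with $\lambda$ chosen for this segment. At an irreducible critical point write $W_w^-=\mathbb R^i$. At a reducible one write $W_w^-=\mathbb R^i\oplus\mathbb C^j$, where $U(1)$ fixes $\mathbb R^i$ and acts on $\mathbb C^j$ with weight $3$. By Lemma (4.3) there are a sign $s$ and an integer $c$, the same at both ends, such that

$$
(-1)^{\sigma(B)}=s(-1)^i,\qquad(-1)^{\mu(A)}=-s(-1)^i,\qquad\nu(A)=j+c .
$$

The minus sign comes from $\dim\Gamma_w=1$. The contribution to $I_2$ is therefore

$$
s\Big[\sum_{[B]}(-1)^i-\sum_{[A]}(-1)^ij\Big]-sc\sum_{[A]}(-1)^i. \tag{4.4}
$$

At a reducible point,

$$
(W_w^-)_{(\mathbb Z/3)}/U(1)\cong\mathbb R^{i+1}\times\mathbb{CP}^{j-1},\qquad(W_w^-)_{(U(1))}=\mathbb R^i .
$$

These spaces have $\chi_c$ equal to $-(-1)^ij$ and $(-1)^i$. So the bracket and the last sum in (4.4) are the sums of Lemma (4.2) for $H=\mathbb Z/3$ and $H=U(1)$, with the term of $\theta$ omitted when $k=0$. That term is the same at both ends by Lemmas (2.5) and (4.3). Hence (4.4) is the same at both ends.

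*Step 2: changing the perturbation one chart at a time.* Since $\mathcal P$ separates points and is closed under smooth functions, there are $\phi_0,\dots,\phi_m\in\mathcal P$ with sum $1$ such that $\phi_k$ vanishes on a neighbourhood of $Z\setminus U_k'$. In particular $\phi_0=1$ on a neighbourhood of $\theta$. Given nondegenerate allowable $h,h'$ near $h_*$, put

$$
h^k=h+(\phi_0+\dots+\phi_{k-1})(h'-h),\qquad 0\le k\le m+1 .
$$

The segments from $h^k$ to $h^{k+1}$ are all near $h_*$. So by (2.2), if $h$ and $h'$ are close enough to $h_*$, the critical points along these segments have two properties:

- $\phi_k$ vanishes around each one that lies outside $U_k'$;
- $\phi_1,\dots,\phi_m$ vanish around each abelian one.

By the second property, $h^k$ agrees with $h$ or $h'$ around its abelian critical points, so it is allowable. By (2.3), we can add one $C^2$-small perturbation to both $h$ and $h'$ so that every $h^k$ is nondegenerate. This changes neither $I_2(h)$ nor $I_2(h')$.

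By the first property, along the segment from $h^k$ to $h^{k+1}$ the critical orbits outside $U_k'$ and their operators $K$ do not change. There are finitely many of them, so some sphere between $U_k'$ and $U_k$ misses them all. Step 1 now gives $I_2(h^k)=I_2(h^{k+1})$. Hence $I_2(h)=I_2(h')$. ∎

## 5. Deformation of a large perturbation to zero

**Proposition (5.1).** *Every allowable $h\in\mathcal F$ is joined to $0$ by a path of allowable perturbations in $\mathcal P$ which is continuous for $\|\cdot\|$.*

The abelian critical points depend only on the product of the functions $\tau_i$ with the linking numbers of the loops. We shall shrink the former, and enlarge the latter by means of small auxiliary unknots.

*Proof.* Let $\Omega=\{1,\dots,n\}\times\mathbb D$. For $\omega=(i,x)$, write $\gamma_\omega=\gamma_{i,x}$ and $\tau_\omega=\eta(x)\tau_i$. Let $D=*d$ on $E$. Define $J:E\to L^2(\Omega)$ by integration along the loops, with the sign chosen so that $\mathrm{hol}_a\gamma_\omega=\exp Ja(\omega)$ for $a\in E\otimes\mathfrak t$. For $\zeta\in L^2(\Omega;\mathfrak t)$, put

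$$N(\zeta)(\omega)=\nabla(\tau_\omega\circ\exp)(\zeta(\omega)).$$

The map $N$ is bounded and Lipschitz, and $N(0)=0$. The abelian critical points solve $Da+J^*N(Ja)=0$. Under $\zeta=Ja$ they correspond to the solutions of

$$
\zeta+MN(\zeta)=0,\qquad M=JD^{-1}J^* . \tag{5.2}
$$

The operator $M$ is compact and self-adjoint. Allowability says that $0$ is the only solution of (5.2) and that $1+MN'(0)$ is invertible.

These two conditions persist for all $M'$ with $\|M'-M\|<\delta$, for some $\delta>0$. This is clear for invertibility. For uniqueness, suppose $M_k\to M$ and $\zeta_k\ne0$ solves (5.2) for $M_k$. Since $M$ is compact and $N$ is bounded, $\zeta_k$ subconverges to a solution for $M$, which is $0$. Since $N$ is Lipschitz, $\zeta_k/\|\zeta_k\|$ then subconverges to a unit vector, and this vector is killed by $1+MN'(0)$. That is a contradiction.

By the spectral theorem, choose smooth functions $b_1,\dots,b_l$ on $\Omega$ and signs $e_j$ such that

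$$
\Big\|M-\sum_je_j\,b_j\otimes b_j\Big\|<\delta/2 .
$$

Repeating each term $p$ times, with $b_j/\sqrt p$ in place of $b_j$, makes every $\|b_j\|_{L^1}$ as small as we wish.

In disjoint balls of radius $\rho$, place rescaled copies $u_j$ of a standard unknotted solid torus with framing $e_j$. Define $J_j:E\to L^2(\Omega)$ as we did $J$, using the loop $u_{j,x}$ at $\omega=(i,x)$. The integral kernel of $J_jD^{-1}J_k^*$ is the linking number, so

$$
J_jD^{-1}J_k^*\varphi=e_j\delta_{jk}\int_\Omega\varphi . \tag{5.3}
$$

By elliptic regularity, $D^{-1}J^*$ is bounded from $L^2$ to $L^6$ and from $L^\infty$ to $L^\infty$. Scaling gives $\|J_ja\|_{L^2}\le C\rho^{1/2}\|a\|_{L^6}$ and $\|J_ja\|_{L^\infty}\le C\rho\|a\|_{L^\infty}$. Hence

$$
\|J_jD^{-1}J^*\|_{L^2\to L^2}=O(\rho^{1/2}),\qquad\|J_jD^{-1}J^*\|_{L^\infty\to L^\infty}=O(\rho). \tag{5.4}
$$

Fix a smooth equivariant map $\psi:SU(3)\to su(3)$ equal to $\log$ on a neighbourhood of the identity. Join the base disc of each $\gamma_i$ to that of each $u_j$ by a tube $\alpha$, and let $u_{j,\omega}$ be the resulting based loop $\alpha u_{j,x}\alpha^{-1}$. For $0\le t<\infty$, define

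$$
h_t(A)=\frac1{1+t^2}\int_\Omega\tau_\omega\Big(\mathrm{hol}_A\gamma_\omega\cdot\exp\Big(t\sum_jb_j(\omega)\,\psi(\mathrm{hol}_Au_{j,\omega})\Big)\Big)\,d\omega .
$$

This function lies in $\mathcal P$. Indeed, we may take all the tori orientation preserving, and if $\beta$ is a return tube then $\mathrm{hol}_Au_{j,\omega}$ is the quotient of the holonomies around the immersed tori $\alpha u_j\beta$ and $\alpha\beta$. Moreover $h_0=h$ and $\|h_t\|=O(1/t)$. Setting $h_\infty=0$ gives a continuous path, and it remains to show that each $h_t$ is allowable.

On abelian connections the tubes $\alpha$ cancel and $\psi$ takes values in $\mathfrak t$. An abelian critical point of $L_{h_t}$ therefore satisfies

$$
Da=J^*\varphi_0+\sum_jJ_j^*\varphi_j,\qquad|\varphi_0|\le C,\quad|\varphi_j|\le C|b_j| ,
$$

where $C$ depends only on the $\tau_\omega$ and $\psi$. By (5.3) and (5.4),

$$
|J_ja|\le C\|b_j\|_{L^1}+O(\rho)
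$$

pointwise and uniformly in $t$. Take the $\|b_j\|_{L^1}$ small, and then $\rho$ small. At every abelian critical point, each $J_ja$ now takes values in the neighbourhood of $0$ on which $\psi\circ\exp$ is the identity.

Such a point consequently solves the critical point equation for the function

$$
\frac1{1+t^2}\int_\Omega\tau_\omega(\exp \widetilde J_ta)\,d\omega,\qquad \widetilde J_t=J+t\sum_jb_jJ_j .
$$

This function also has the same Hessian at $0$ on $E\otimes\mathfrak t$ as $h_t$. Its equation is (5.2) with $M$ replaced by

$$
M_t=\frac{\widetilde J_tD^{-1}\widetilde J_t^*}{1+t^2}=\frac{M+t^2\sum_je_j\,b_j\otimes b_j}{1+t^2}+O(\rho^{1/2}),
$$

where the error is uniform in $t$ by (5.3) and (5.4). For small $\rho$ we have $\|M_t-M\|<\delta$ for all $t$. So $\theta$ is the only abelian critical point, and it is nondegenerate on $E\otimes\mathfrak t$. Since its Hessian has the form $P\otimes1$, it is nondegenerate. ∎
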